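\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\kma}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qU}{\mathbf{U}}

\begin{document}
\title{Universal Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we construct one Kac-Moody algebra, of rank $2n^2-n$, that contains all the infinitely many simply laced Kac-Moody algebras of rank $n$ as regular subalgebras. The same holds for the quantum groups. We prove that any algebra with this property has rank at least $\lfloor n^2/4\rfloor$ once $n\ge 8$, and that its Dynkin diagram must contain any given graph as an induced minor once $n$ is large. We also determine all root subdiagrams of $E_{10}$.
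\end{abstract}

\maketitle

\section{Introduction}
Dynkin described the regular subalgebras of a semisimple Lie algebra by sets of roots that behave like simple roots. Morita \cite{morita} and Naito \cite{naito} carried this method over to Kac-Moody algebras, where a new phenomenon appears: one algebra can contain whole families of others. Feingold and Nicolai \cite{fn} found every rank $2$ hyperbolic algebra with symmetric Cartan matrix inside the rank $3$ algebra $HA_1^{(1)}$. Viswanath \cite{vis} then found every simply laced hyperbolic algebra inside $E_{10}$, and raised the problem of identifying all root subdiagrams of $E_{10}$, connected or not.

Later work has classified the regular embeddings between hyperbolic algebras \cite{ft} and those into algebras of rank $2$ \cite{hc}. It has also counted Weyl orbits of embeddings \cite{crrrv}, and has produced forbidden diagrams and the list of maximal hyperbolic diagrams \cite{rrv}. Hyperbolic diagrams, however, have at most $10$ vertices, and only finitely many have more than two.

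This leads to the question studied here: {\em in each rank, is there one Kac-Moody algebra that contains all the simply laced ones, and what must it look like?} As in \cite{vis}, ``simply laced'' means that the Cartan matrix is symmetric, so in rank $n$ there are $\binom n2$ unbounded parameters. Our main result is that such an algebra exists for {\em every} $n$, and that its least possible rank is of order $n^2$. To our knowledge, existence was not known for general $n$.

We also show that the shape of such an algebra is governed by induced minors. For instance, although the tree $E_{10}$ accommodates all simply laced hyperbolic diagrams, there is a diagram on $132$ vertices that is not a root subdiagram of any planar diagram. The last section solves Viswanath's problem on $E_{10}$. Among its consequences, $E_{10}$ contains every simply laced algebra of Lorentzian signature and rank at most $7$.

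\section{Universal diagrams}\label{two}
We follow \cite{kac} and identify a generalized Cartan matrix with its Dynkin diagram. Let $B$ be a symmetrizable diagram with $N$ vertices, with Kac-Moody algebra $\kma(B)$, simple roots $\al_k$, simple reflections $r_k$, Weyl group $W$ and root lattice $Q$. We scale the invariant form so that it is integral on $Q$ and each $(\al_k,\al_k)$ is positive and even. If $B$ is simply laced, we take $(\al_k,\al_k)=2$.

The {\em graph} of $B$ has one edge between distinct vertices $k,l$ whenever $(\al_k,\al_l)\neq0$. Conversely, we regard a finite simple graph as a simply laced diagram with single edges. Two sets of vertices {\em touch} if they meet or are joined by an edge. A graph $H$ is an {\em induced minor} of $B$ if there are disjoint, nonempty, connected sets $X_h$ of vertices of $B$, one for each vertex $h$ of $H$, such that distinct $X_h$ and $X_{h'}$ touch exactly when $hh'$ is an edge of $H$.

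\begin{definition}
A diagram $A=(a_{ij})$ with $n$ vertices is a {\bf root subdiagram} of $B$, written $A\cleq B$, if $B$ has linearly independent positive real roots $\beta_1,\dots,\beta_n$ such that no difference $\beta_i-\beta_j$ is a root and $a_{ij}=2(\beta_i,\beta_j)/(\beta_i,\beta_i)$. We call $B$ {\bf $n$-universal} if every simply laced diagram with $n$ vertices is a root subdiagram of $B$.
\end{definition}

We use the following known facts.
\begin{enumerate}
\item If $A\cleq B$, then $\kma(A)$ embeds in $\kma(B)$, with the Chevalley generators going to root vectors for the $\pm\beta_i$ (\cite{naito}, \cite{fn}, \cite[\S2]{crrrv}). The image is called a {\em regular} subalgebra.
\item The relation $\cleq$ is transitive \cite[\S2]{crrrv}.
\item If $B$ is simply laced, the condition on differences follows from $(\beta_i,\beta_j)\le0$, since $\beta_i-\beta_j$ then has norm at least $4$ \cite[Lemma 1]{vis}.
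\end{enumerate}
For connected $A$, requiring the $\beta_i$ to be positive loses no generality \cite[Theorem 3.1]{crrrv}.

For $n\geq 2$, let $U_n$ be the following graph. Start with $n$ pairwise nonadjacent vertices $x_1,\dots,x_n$. For each pair $i<j$, add a new $4$-cycle $C_{ij}$. Join $x_i$ to one vertex of $C_{ij}$, and join $x_j$ to a neighbouring vertex of $C_{ij}$. Thus $U_n$ has $n+4\binom n2=2n^2-n$ vertices.

Write $\qU(A)$ for the quantum group over $\Q(q)$ with generators $E_i,F_i,K_i^{\pm1}$ attached to $A$. Our main results are the next three theorems.

\begin{theorem}\label{exist}
The diagram $U_n$ is $n$-universal. For every simply laced diagram $A$ with $n$ vertices, $\kma(A)$ is isomorphic to a Lie subalgebra of $\kma(U_n)$, and $\qU(A)$ is isomorphic to a subalgebra of $\qU(U_n)$.
\end{theorem}

\begin{theorem}\label{lower}
For $n\ge8$, every symmetrizable $n$-universal diagram has at least $\lfloor n^2/4\rfloor$ vertices.
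\end{theorem}

\begin{theorem}\label{minor}
Let $H$ be a connected graph with $v$ vertices and $e\ge1$ edges. There is a graph $A(H)$ with $4(v+3e)$ vertices such that, for every symmetrizable $B$,
$$A(H)\cleq B\quad\Longrightarrow\quad H\text{ is an induced minor of }B.$$
\end{theorem}

In particular, $A(K_3)$ has $48$ vertices and is not a root subdiagram of any diagram whose graph is a tree. Likewise $A(K_{3,3})$ has $132$ vertices and is not a root subdiagram of any planar diagram. For triangle-free graphs, this is the only obstruction to universality.

\begin{corollary}\label{class}
For a class $\mathcal C$ of triangle-free graphs, the following are equivalent.
\begin{enumerate}
\item[(a)] Every simply laced diagram is a root subdiagram of a member of $\mathcal C$.
\item[(b)] For every $n$, some member of $\mathcal C$ is $n$-universal.
\item[(c)] Every graph is an induced minor of a member of $\mathcal C$.
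\end{enumerate}
\end{corollary}

Theorems \ref{lower} and \ref{minor} concern regular subalgebras. We make no claim about lower bounds for other embeddings, and we do not determine the constant in front of $n^2$. Theorem \ref{exist} is proved in section \ref{three}, and the remaining statements in sections \ref{four} and \ref{five}.

\section{Constructing root subdiagrams}\label{three}
We need two principles. The first develops the idea, used in \cite{fn,vis}, of moving a root along the null root of an affine subdiagram. The second is an iterated form of the shrinking principle of \cite{vis}.

\medskip\noindent
{\bf Principle I:} (tuning) {\em Let $C$ be an induced $4$-cycle in a graph, with consecutive simple roots $c_0,c_1,c_2,c_3$. Let $x,y$ be nonadjacent vertices outside $C$, such that the only neighbour of $x$ in $C$ is $c_0$, and the only neighbour of $y$ in $C$ is $c_1$. For every integer $m\ge0$, there is $w$ in the Weyl group $W(C)$ with $(w\al_x,\al_y)=-m$.}

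\smallskip\noindent
{\em Proof:} Let $\delta=c_0+c_1+c_2+c_3$ be the null root of $C=A_3^{(1)}$. For $\lambda=\lambda_1c_1+\lambda_2c_2+\lambda_3c_3$ with $\lambda_s\in\Z$, the group $W(C)$ contains the translation
$$t_\lambda(u)=u+(u,\delta)\lambda-\big((u,\lambda)+\tfrac12(\lambda,\lambda)(u,\delta)\big)\delta\qquad(u\in Q).$$
Indeed, for $\lambda=c_s$ this is $r_{\delta-\lambda}r_\lambda$, and $t_\lambda t_\mu=t_{\lambda+\mu}$. Since $(\al_x,\delta)=-1$ and $(\al_x,\lambda)=0$, we have $t_{-\lambda}\al_x=\al_x+\lambda+\frac12(\lambda,\lambda)\delta$. So $(t_{-\lambda}\al_x,\al_y)=-f(\lambda)$, where
$$f(\lambda)=\lambda_1+\lambda_1^2+\lambda_2^2+\lambda_3^2-\lambda_1\lambda_2-\lambda_2\lambda_3 .$$
Expanding the squares shows that
$$8f(\lambda)+3=(2\lambda_2+1)^2+(2\lambda_1-2\lambda_2+2\lambda_3+1)^2+(2\lambda_1-2\lambda_3+1)^2 .$$
By Gauss's theorem, $8m+3$ is a sum of three squares, necessarily odd. Choosing signs, write it as $(4a+1)^2+(4b+1)^2+(4c+1)^2$. Then $(\lambda_1,\lambda_2,\lambda_3)=(a+b+c,\,2a,\,a+b-c)$ gives $f(\lambda)=m$. \qed

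\medskip\noindent
{\bf Principle II:} (shrinking) {\em Let $X_1,\dots,X_n$ be disjoint sets of vertices of a graph $B$, each inducing a tree. Let $A$ be the simply laced diagram in which $-a_{ij}$ is the number of edges between $X_i$ and $X_j$, for $i\ne j$. Then $A\cleq B$.}

\smallskip\noindent
{\em Proof:} Take $\beta_i=\sum_{k\in X_i}\al_k$. This is a real root, since a tree is built by adding leaves and each new leaf is added by a simple reflection. The $\beta_i$ are independent and have Gram matrix $A$. \qed

\medskip\noindent
{\em Proof of theorem \ref{exist}:} For $i<j$, principle I gives $w_{ij}\in W(C_{ij})$ with $(w_{ij}\al_{x_i},\al_{x_j})=a_{ij}$. Write $w_{ij}\al_{x_i}=\al_{x_i}+u_{ij}$, with $u_{ij}$ supported on $C_{ij}$. Distinct cycles do not touch, so the $w_{ij}$ commute. Put
$$w_i=\prod_{j>i}w_{ij},\qquad \beta_i=w_i\al_{x_i}=\al_{x_i}+\sum_{j>i}u_{ij}.$$
These are positive real roots. They are independent, because $\al_{x_i}$ occurs only in $\beta_i$. For $i<j$, the cycles $C_{jl}$ with $l>j$ do not touch the support of $\beta_i$. Hence
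$$(\beta_i,\beta_j)=(\beta_i,\al_{x_j})=(u_{ij},\al_{x_j})=a_{ij}.$$
So $A\cleq U_n$, and $\kma(A)$ embeds in $\kma(U_n)$.

We turn to the quantum groups. (Quantum versions of shrinking were constructed by Li \cite{li}.) Let $T_w$ be Lusztig's automorphisms of $\qU=\qU(U_n)$ \cite[Chapters 37, 39]{lus}. The automorphism $T_{r_k}$ fixes $E_l$ and $F_l$ when $l$ does not touch $k$. If $w\al_l$ is positive, then $T_wE_l\in\qU^+$ and $T_wF_l\in\qU^-$, with degrees $\pm w\al_l$; the same holds for $T_{w^{-1}}^{-1}$ in place of $T_w$ \cite[40.1.2]{lus}. Define
$$E_i'=T_{w_i}E_{x_i},\qquad F_i'=T_{w_i}F_{x_i},\qquad K_i'=T_{w_i}K_{x_i}=K_{\beta_i}.$$
These satisfy the relations of $\qU(A)$ that involve a single index, and those that give the commutation with the $K'_i$.

For the other relations, let $x$ be a vertex and let $y\in\qU^+$ have degree $\nu$, with $x$ outside the support of $\nu$. Put $m=-(\nu,\al_x)$. We claim that
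\begin{equation}\label{qs}
[F_x,y]=0,\qquad \sum_{s=0}^{m+1}(-1)^s\begin{bmatrix}m+1\\ s\end{bmatrix}_qE_x^{m+1-s}\,y\,E_x^s=0 .
\end{equation}
The first identity is clear. The sum is $D^{m+1}y$, where $D$ is the twisted derivation $z\mapsto E_xz-q^{(\deg z,\al_x)}zE_x$. The Serre relations say that $D^{1-(\al_k,\al_x)}E_k=0$ for $k\ne x$. By the twisted Leibniz rule, $D^{m+1}$ kills every monomial of degree $\nu$. This proves \eqref{qs}, and the corresponding statement in $\qU^-$ follows by symmetry.

Let $i<j$. The automorphism $T_{w_j}^{-1}$ fixes $E_i',F_i'$ and sends $E_j',F_j'$ to $E_{x_j},F_{x_j}$. So \eqref{qs} with $x=x_j$ gives $[E_i',F_j']=[F_i',E_j']=0$, and also the Serre relations that are linear in $E_i'$ or $F_i'$. Applying $T_{w_i}^{-1}$ next sends $E_i'$ to $E_{x_i}$, and sends $E_{x_j}$ to an element of $\qU^+$ whose degree $w_i^{-1}\al_{x_j}$ does not involve $x_i$; similarly for the $F$'s. Now \eqref{qs} with $x=x_i$ gives the remaining Serre relations.

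We obtain a homomorphism $\phi:\qU(A)\to\qU$ that respects the triangular decompositions. As the $\beta_i$ are independent, $\phi$ is injective on the Cartan part, and its kernel on $\qU(A)^+$ is graded. Suppose that $u\neq0$ is a homogeneous element of least height in this kernel. By \cite[3.1.6]{lus},
$$(q-q^{-1})[u,F_i]=\partial_i(u)K_i-K_i^{-1}\partial_i'(u),$$
where $\partial_i,\partial_i'$ are Lusztig's skew derivations. Applying $\phi$ and the triangular decomposition of $\qU$ gives $\phi(\partial_iu)=0$. By minimality, $\partial_iu=0$ for all $i$. This forces $u=0$ \cite[1.2.15, 33.1.5]{lus}, a contradiction. The same argument applies to $\qU(A)^-$, so $\phi$ is injective. \qed

\section{Timelike roots}\label{four}
In this section and the next, $B$ is symmetrizable with $N$ vertices, and $\kappa=\max_k(\al_k,\al_k)$. We write $\eta_k$ for the coefficient of $\al_k$ in $\eta\in Q$. A positive root $\theta$ is {\em timelike} if $(\theta,\theta)<0$, and {\em antidominant} if $(\theta,\al_k)\le0$ for all $k$.

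Every root has connected support. The group $W$ permutes the timelike roots. Each timelike root can be made antidominant by a sequence of simple reflections, each of which lowers one coefficient \cite[Lemma 1.6, Proposition 5.2]{kac}.

\begin{lemma}\label{finite}
There are only finitely many antidominant timelike roots of a given norm.
\end{lemma}

\noindent
{\em Proof:} Let $(\theta,\theta)=-D$. Then $D=\sum_k\theta_k\,|(\theta,\al_k)|$. So $|(\theta,\al_k)|\le D$ for every $k\in\supp\theta$, and $\theta_k\le D$ for at least one such $k$. If $l$ is adjacent to $k\in\supp\theta$, then $\theta_l-\kappa\theta_k\le-(\theta,\al_k)\le D$. As the support is connected, all coefficients are bounded. \qed

\begin{lemma}\label{height}
Let $\eta$ be timelike, and let $R$ be at least the height of every antidominant conjugate of $\eta$. Suppose that each vertex $k$ satisfies $\eta_k\le R$ or $(\eta,\al_k)\le0$. Then $\eta_k\le\kappa^NR$ for all $k$.
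\end{lemma}

\noindent
{\em Proof:} Suppose that some coefficient exceeds $\kappa^NR$. Then one of the $N$ intervals $(\kappa^sR,\kappa^{s+1}R]$, $0\le s<N$, contains no coefficient. Put $T=\kappa^sR$ for this $s$. Call $k$ {\em large} if $\eta_k>\kappa T$. Every other vertex has $\eta_k\le T$. Let $F$ consist of the large vertices and their neighbours.

Make $\eta$ antidominant by reflections that lower coefficients. Suppose that one of them is at a vertex of $F$. Let $r_k$ be the first such, and let $\eta'$ be the root to which it is applied. Then $(\eta',\al_k)>0$, and $\eta'$ agrees with $\eta$ on $F$. If $k$ is large, all its neighbours lie in $F$, so $(\eta',\al_k)=(\eta,\al_k)\le0$ by hypothesis. Otherwise $k$ has a large neighbour $l$, and $(\eta',\al_k)\le\kappa\eta_k-\eta_l<0$. Both cases are contradictions.

So the large coefficients never change. The resulting antidominant root has a coefficient greater than $R$, which is impossible. \qed

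\medskip
The next lemma is essentially contained in \cite[\S3]{mar}. We include a proof.

\begin{lemma}\label{orth}
{\rm(a)} Let $\theta,\eta$ be timelike, with $\theta$ antidominant. Then $(\theta,\eta)\ne0$ if and only if their supports touch.

{\rm(b)} Pairwise orthogonal timelike roots can be made antidominant by a single element of $W$.
\end{lemma}

\noindent
{\em Proof:} (a) Roots whose supports do not touch are orthogonal. Conversely, let $(\theta,\eta)=0$ and $Y=\supp\eta$. Then $(\theta,\al_k)=0$ for all $k\in Y$. A vertex outside $\supp\theta$ but adjacent to it has $(\theta,\al_k)<0$, and so is not in $Y$. Hence, if the connected set $Y$ touches $\supp\theta$, it lies inside $\supp\theta$. Then $\theta'=\sum_{k\in Y}\theta_k\al_k$ has positive coefficients on $Y$, and $(\theta',\al_k)\ge(\theta,\al_k)=0$ for $k\in Y$. By \cite[Theorem 4.3]{kac}, $Y$ is of finite or affine type. This contradicts $(\eta,\eta)<0$.

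(b) Suppose that all but the last root are already antidominant. By (a), the support of the last root touches none of the other supports. It can be made antidominant by reflections at vertices of its support, and these fix the other roots. The claim follows by induction. \qed

\medskip
We obtain timelike roots from complete graphs. For $k\ge4$, a {\em $k$-block} is a tuple of real roots $(\beta_1,\dots,\beta_k)$ whose sum $\theta$ is a positive root, and such that for some $d>0$,
$$(\beta_a,\beta_a)=2d,\qquad(\beta_a,\beta_b)=-d\quad(a\ne b).$$
Here $d$ is an integer with $2d\le\kappa$. Moreover
\begin{equation}\label{block}
(\theta,\beta_a)=(3-k)d<0,\qquad(\theta,\theta)=k(3-k)d<0 .
\end{equation}
So $\theta$ is timelike, and $W$ permutes the $k$-blocks.

Let $A\cleq B$, with $A$ connected and simply laced. The corresponding roots have Gram matrix $dA$ for some $d$. Each complete subgraph of $A$ on $k\ge4$ vertices, with single edges, gives a $k$-block. Indeed, each partial sum $\beta_1+\dots+\beta_a$ has negative inner product with $\beta_{a+1}$, so all partial sums are roots \cite[Proposition 5.1]{kac}.

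\begin{lemma}\label{blocks}
Fix $k\geq4$. Only finitely many $k$-blocks have an antidominant sum. Consequently, the number of $k$-blocks with a given sum is bounded independently of that sum.
\end{lemma}

\noindent
{\em Proof:} By \eqref{block} and lemma \ref{finite}, there are finitely many possible antidominant sums $\theta$. For such a sum, $(\theta,\beta_a)<0$ forces each $\beta_a$ to be positive. A root can be written as a sum of $k$ positive roots in only finitely many ways. The second assertion follows by applying $W$. \qed

\section{Proofs of the obstructions}\label{five}
\noindent
{\em Proof of theorem \ref{lower}:} Let $k,l\ge4$ with $k+l=n$. For a $k\times l$ matrix $M$ with entries in $\{1,\dots,R\}$, define a diagram $A_M$ as follows. Take complete graphs on $k$ and on $l$ vertices, and join vertex $a$ of the first to vertex $b$ of the second by $M_{ab}$ edges. There are $R^{kl}$ such matrices. We show that only $O(R^N)$ of them satisfy $A_M\cleq B$. All implied constants depend on $B,k,l$, and not on $R$ or $M$.

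If $A_M\cleq B$, we have a $k$-block $(\beta_a)$ with sum $\theta$ and an $l$-block $(\gamma_b)$ with sum $\eta$, such that $(\beta_a,\gamma_b)=-dM_{ab}$. This pair of blocks determines $M$, and we may move it by $W$.

First make $\theta$ antidominant. Let $J=\{j:(\theta,\al_j)=0\}$. The reflections $r_j$, $j\in J$, fix $\theta$. Using them to minimize the height of $\eta$, we may also assume that $(\eta,\al_j)\le0$ for $j\in J$. For $j\notin J$, we have
$$\eta_j\le\sum_i\eta_i\,|(\theta,\al_i)|=-(\theta,\eta)=d\sum_{a,b}M_{ab}\le\kappa klR .$$
The antidominant conjugates of $\eta$ have bounded height, by \eqref{block} and lemma \ref{finite}. So lemma \ref{height} shows that all $N$ coefficients of $\eta$ are $O(R)$.

Thus there are $O(R^N)$ possibilities for $\eta$. By lemma \ref{blocks}, there are boundedly many possibilities for $(\beta_a)$, and boundedly many for $(\gamma_b)$ once $\eta$ is given. This proves the estimate.

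If $B$ is $n$-universal, then $R^{kl}=O(R^N)$ as $R\to\infty$, so $N\ge kl$. Take $k=\lfloor n/2\rfloor$. \qed

\medskip
The next proof follows the growth of supports along a reduced word. It is similar in spirit to the study of commuting conjugates in right-angled Artin groups \cite{kk}.

\medskip\noindent
{\em Proof of theorem \ref{minor}:} Let $G$ be obtained from $H$ by replacing each edge with a path of four edges. It is bipartite with $v+3e$ vertices. Call its parts $I$ and $J$, where $I$ contains the vertices of $H$. Form $A(H)$ by replacing each vertex of $G$ with a copy of $K_4$, and joining two copies by one edge whenever the corresponding vertices of $G$ are adjacent.

Suppose that $A(H)\cleq B$. The sums of the resulting $4$-blocks are timelike roots $\theta_g$, indexed by the vertices of $G$. For $g\ne g'$, we have $(\theta_g,\theta_{g'})\ne0$ exactly when $gg'$ is an edge of $G$.

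By lemma \ref{orth}(b), we may assume that the $\theta_i$, $i\in I$, are all antidominant. By the same lemma, there is $w\in W$ such that the $w^{-1}\theta_j$, $j\in J$, are all antidominant. Put
$$S_i=\supp\theta_i,\qquad T_j=\supp w^{-1}\theta_j .$$
By lemma \ref{orth}(a), distinct sets $S_i$ do not touch, and distinct sets $T_j$ do not touch.

\smallskip
{\em Step 1: chains.} Fix a reduced word $w=r_{k_1}\cdots r_{k_L}$. A {\em chain} from $i\in I$ to $j\in J$ is a sequence
$$S_i,\ \{k_{t_1}\},\ \dots,\ \{k_{t_m}\},\ T_j\qquad(m\ge0,\ \ t_1<\dots<t_m)$$
in which consecutive terms touch. We claim that such a chain exists if and only if $ij$ is an edge of $G$.

Put $\theta_i(t)=r_{k_t}\cdots r_{k_1}\theta_i$. Since the word is reduced, the root $r_{k_1}\cdots r_{k_{t-1}}\al_{k_t}$ is positive. Therefore
$$(\theta_i(t-1),\al_{k_t})=(\theta_i,\,r_{k_1}\cdots r_{k_{t-1}}\al_{k_t})\le0 .$$
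So no coefficient of $\theta_i(t)$ ever decreases as $t$ grows. It follows that $\supp\theta_i(t)$ equals $\supp\theta_i(t-1)\cup\{k_t\}$ if $k_t$ touches $\supp\theta_i(t-1)$, and equals $\supp\theta_i(t-1)$ otherwise. Hence a chain from $i$ to $j$ exists exactly when the support of $\theta_i(L)=w^{-1}\theta_i$ touches $T_j$. By lemma \ref{orth}(a), this means that $(\theta_i,\theta_j)\ne0$, as claimed.

\smallskip
{\em Step 2: splicing.} For each edge $ij$ of $G$, choose a chain from $i$ to $j$, and let $P_{ij}$ be the union of its terms. This set is connected. We claim:
\begin{equation}\label{splice}
P_{ij}\text{ touches }P_{i'j'}\quad\Longrightarrow\quad ij'\text{ or }i'j\text{ is an edge of }G.
\end{equation}
Give the terms of a chain the times $0,t_1,\dots,t_m,L+1$. By symmetry, suppose that the term of the first chain at time $t$ touches the term of the second at time $t'\geq t$. If $t=t'=0$, then $i=i'$. If $t=t'=L+1$, then $j=j'$. In both cases $ij'$ is an edge. Otherwise, follow the first chain up to time $t$ and the second from time $t'$ on, listing the common term once if $t=t'$. This is a chain from $i$ to $j'$, so $ij'$ is an edge by step 1.

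\smallskip
{\em Step 3: the minor.} For a vertex $h$ of $H$, let $Z_h$ be the union of the sets $P$ over the edges of $G$ at $h$. For an edge $\epsilon=hh'$ of $H$, let $Y_\epsilon$ be the union of the sets $P$ over the two middle edges of its path in $G$. Edges of $G$ with a common end have intersecting sets $P$. So $Z_h$ and $Y_\epsilon$ are connected, and $Y_\epsilon$ meets both $Z_h$ and $Z_{h'}$.

By \eqref{splice}, distinct sets $Z_h$ do not touch, distinct sets $Y_\epsilon$ do not touch, and $Y_\epsilon$ touches $Z_h$ only if $h$ is an end of $\epsilon$. For each $\epsilon=hh'$, take a shortest path in $Y_\epsilon$ from $Z_h$ to $Z_{h'}$. Its interior is nonempty and avoids both sets; add this interior to one of them. The enlarged sets exhibit $H$ as an induced minor of $B$. \qed

\medskip\noindent
{\em Proof of corollary \ref{class}:} Clearly (b) implies (a). Applying (a) to $U_n$ gives (b), by theorem \ref{exist} and transitivity. Theorem \ref{minor} shows that (a) implies (c), since every graph is an induced subgraph of a connected graph with an edge.

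Assume (c). In $U_n$, replace each $x_i$ by a path on $n-1$ vertices, each of which takes over one of the edges at $x_i$. The resulting graph $K$ has all degrees between $1$ and $3$. It suffices to find a subdivision of $K$ as an induced subgraph of some $B\in\mathcal C$. Indeed, we may then group each subdividing vertex with one end of its edge, group together each of the paths replacing the $x_i$, and obtain $U_n\cleq B$ from principle II.

The remaining argument is standard graph theory. Subdivide each edge of $K$ by three new vertices, and choose $B\in\mathcal C$ having the result as an induced minor. Let $X_u$ be the set corresponding to a vertex $u$ of $K$. For each edge $uu'$ of $K$, consider the union of the three sets corresponding to its new vertices. In this union, choose a shortest path from a neighbour of $X_u$ to a neighbour of $X_{u'}$. These paths are induced, have at least three vertices, and do not touch one another. Each touches the sets $X$ only at its two ends, as prescribed by $K$.

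It remains to join up the ends next to each $X_u$. If there is one end, discard $X_u$. If there are two, join them by a shortest path through $X_u$. If there are three, say $a,b,c$, let $P$ be a shortest path from $a$ to $b$ through $X_u$. Let $P'$ be a shortest path in $X_u\cup\{c\}$ from $c$ to a vertex $z$ having a neighbour on $P$; we allow $z=c$. Then $P'$ is disjoint from $P$, and only $z$ has neighbours on $P$. Let $p,p'$ be the first and last of these neighbours.

If $p=p'$, then $P\cup P'$ is an induced tree joining $a,b,c$, and $p$ serves as the branch vertex. If $p\ne p'$, they are nonadjacent because $B$ is triangle-free. Delete the vertices of $P$ strictly between them; then $z$ serves as the branch vertex. Doing this at every $u$ gives an induced subdivision of $K$. \qed

\section{Root subdiagrams of $E_{10}$}\label{six}
We finish with the problem raised in \cite[\S5]{vis}. Lattice embeddings were used by Allcock \cite{all} to study pairs of roots of $E_{10}$. For the existence of root subdiagrams, even the lattice can be dispensed with, and only the rational quadratic form matters.

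\begin{theorem}\label{eten}
Let $A$ be a simply laced diagram with $n$ vertices, connected or not. Then $A\cleq E_{10}$ if and only if $\Q^{10}$, with the form $y_1^2+\dots+y_9^2-y_{10}^2$, contains $n$ linearly independent vectors with Gram matrix $A$.
\end{theorem}

\noindent
{\em Proof:} The root lattice $Q$ of $E_{10}$ is the sum of the $E_8$ lattice and a hyperbolic plane. So $V=Q\otimes\Q$ is isometric to the stated space, and the condition is necessary.

Conversely, let $\beta_1,\dots,\beta_n\in V$ be independent with Gram matrix $A$. They span an even lattice, which lies in a maximal even lattice $L$ of full rank in $V$. All maximal even lattices in $V$ are locally isometric \cite[91:2]{om}, and the unimodular lattice $Q$ is one of them. Hence $L$ is even unimodular of signature $(9,1)$, and so is isometric to $Q$ \cite[Chapter V]{serre}. We may therefore assume that the $\beta_i$ lie in $Q$. In $Q$, every vector of norm $2$ is a real root, and every vector of negative norm is an imaginary root \cite[Proposition 5.10]{kac}. It remains to make the $\beta_i$ positive.

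By independence, there is $u\in V$ with $(u,\beta_i)=-1$ for all $i$. If $A$ is of finite type, choose $\theta\in V$ of negative norm and orthogonal to all the $\beta_i$. Otherwise, \cite[Theorem 4.3]{kac} gives a nonzero combination $\theta$ of the $\beta_i$, with nonnegative integer coefficients, such that $(\theta,\beta_i)\le0$ for all $i$. In this case $(\theta,\theta)\le0$ and $(u,\theta)<0$.

In both cases, for a large integer $t$, the vector $\xi=u+t\theta$ has negative norm and satisfies $(\xi,\beta_i)<0$ for all $i$. A positive multiple of $\xi$ is an imaginary root. After changing the signs of $\xi$ and of all the $\beta_i$ if necessary, and applying an element of $W$, we may assume that this root is positive and antidominant. Now $(\xi,\beta_i)<0$ forces each $\beta_i$ to be positive. \qed

\medskip
For nonsingular $A$, choose a diagonalization $\langle d_1,\dots,d_n\rangle$ over $\Q$. For a prime $p$, let $c_p(A)=\prod_{i<j}(d_i,d_j)_p$ be the Hasse invariant.

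\begin{corollary}\label{hasse}
Let $A$ be a nonsingular simply laced diagram with $n$ vertices and determinant $\Delta$. Then $A\cleq E_{10}$ if and only if $A$ has at most one negative eigenvalue and one of the following holds:
\begin{enumerate}
\item $n\le7$;
\item $n=8$, and $c_p(A)=1$ for every $p$ such that $\Delta$ is a square in $\Q_p$;
\item $n=9$, and $c_p(A)=1$ for every $p$;
\item $n=10$, $-\Delta$ is a square, and $c_p(A)=1$ for every $p$.
\end{enumerate}
\end{corollary}

\noindent
{\em Proof:} The space $V$ has signature $(9,1)$, discriminant $-1$ and trivial Hasse invariants. So the condition on eigenvalues and the bound $n\le10$ are necessary. The case $n=10$ is the Hasse-Minkowski theorem.

For $n<10$, we need a rational form $A'$ of rank $10-n$ with $A\oplus A'\cong V$. It must have the complementary signature and discriminant $-\Delta$. Since $(\Delta,-\Delta)_p=1$, it must also have $c_p(A')=c_p(A)$. These data are consistent at the real place, and they satisfy the product formula. By \cite[Chapter IV, Proposition 7]{serre}, the only further conditions are that $c_p(A')=1$ when $A'$ has rank $1$, and that $c_p(A')=1$ when $A'$ has rank $2$ and discriminant $-1$ over $\Q_p$. \qed

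\medskip
The bound $7$ is sharp. The rank $8$ diagram $2A_2\oplus4A_1$ is rationally equivalent to $\langle1,1,1,1,1,1,3,3\rangle$, which has square determinant and $c_3=-1$. So it is not a root subdiagram of $E_{10}$.

\begin{corollary}
Every simply laced Kac-Moody algebra whose Cartan matrix has signature $(n-1,1)$, with $n\le7$, is isomorphic to a Lie subalgebra of $E_{10}$.
\end{corollary}

\end{document}
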